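\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem,esint,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sM}{\mathsf{M}}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\allowdisplaybreaks

\begin{document}

\title[Stokes systems with touching interfaces]{Lipschitz estimates for nonstationary Stokes systems with moving and touching viscosity interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

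\begin{abstract}
We prove that weak solutions of the nonstationary Stokes system with a piecewise H\"older viscosity tensor have locally bounded gradients. The interfaces may move and touch, and the bound involves neither their mutual distances nor the pressure. This extends the Lipschitz estimate of Li--Vogelius and Li--Nirenberg to time-dependent incompressible flow. The gradient is also bounded for the Navier--Stokes system under Serrin's condition, hence unconditionally in two dimensions. In contrast with the stationary and parabolic theories, the estimate fails for measurable laminates: its constant grows linearly with the total variation of the viscosity, and this rate is sharp. The estimate also fails across a density jump, and it cannot be improved to a piecewise $C^1$ estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. We study the interior regularity of the time-dependent Stokes system
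\begin{equation}\label{eq:S}
\partial_tu-\Div(A\,Du)+\nabla p=\Div F,\qquad \Div u=0,
\end{equation}
in which $u$ is the velocity, $p$ is the pressure, and $F$ is a given matrix field. At each point the viscosity tensor $A(t,x)$ is a linear map on $\R^{d\times d}$, and for some $\nu\in(0,1)$ it satisfies
\begin{equation}\label{eq:ell}
A\xi:\xi\ge\nu|\xi|^2,\qquad |A\xi|\le\nu^{-1}|\xi|\qquad\text{for all }\xi\in\R^{d\times d}.
\end{equation}
This covers the Newtonian stress $\mu(Du+Du^T)$ with a bounded viscosity $\mu\ge\mu_*>0$. Indeed, since $\Div(Du^T)=0$, one may take
\begin{equation}\label{eq:newton}
A\xi=\mu(\xi+\xi^T)-\mu_*\xi^T .
\end{equation}
Along with \eqref{eq:S} we treat the Navier--Stokes system
\begin{equation}\label{eq:NS}
\partial_tu+\Div(u\otimes u)-\Div(A\,Du)+\nabla p=\Div F,\qquad \Div u=0 .
\end{equation}

We are interested in viscosities that jump across several hypersurfaces, as in an emulsion or a stratified flow of immiscible liquids of equal density. Neighboring interfaces can be arbitrarily close, and the question is whether the stress can concentrate between them.

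For elliptic equations the answer is classical. Chipot, Kinderlehrer, and Vergara-Caffarelli \cite{CKV} showed that solutions are Lipschitz in a \emph{laminate}, that is, when the coefficients depend on a single spatial variable, however roughly. Li and Vogelius \cite{LV} treated piecewise H\"older coefficients with curved $C^{1,\alpha}$ interfaces. They obtained Lipschitz and piecewise $C^{1,\alpha'}$ bounds that do not depend on the distances between the interfaces, and Li and Nirenberg \cite{LN} proved the same for systems. Parabolic versions are due to Li and Li \cite{LL} for fixed interfaces, to Dong \cite{D} for laminates, and to Dong and Xu \cite{DX} for moving interfaces.

The stationary Stokes system behaves in the same way. Measurable laminates were handled by Dong and Kim \cite{DKim} and by Choi and Dong \cite{CD}. Choi, Dong, and Xu \cite{CDX} proved distance-independent Lipschitz and piecewise $C^1$ estimates for stationary Stokes and Navier--Stokes systems, and Dong, Li, and Xu \cite{DLX} obtained higher regularity.

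The time-dependent system is different, because local solutions gain no regularity in time. As Serrin \cite{S} observed, when $A$ is the identity the potential flow
\begin{equation}\label{eq:serrin}
u=a(t)\nabla h(x),\qquad p=-a'(t)h(x),\qquad \Delta h=0,
\end{equation}
is a solution for every bounded function $a$. Interior estimates that do not involve the pressure were proved by Dong and Phan \cite{DP} in $L_q$ for coefficients of small mean oscillation in $x$. Pointwise gradient estimates were proved by R.~Dong and Li \cite{DL} for coefficients that are H\"older continuous in $x$ (see also \cite{DLW}), and by Dong and Kwon \cite{DKw} under a Dini mean oscillation condition. These hypotheses exclude jumps of a given size. The two-phase theory in \cite{DS,PS} allows jumps, but it concerns initial value problems with separated interfaces. Moreover, it is not evident that a local estimate should survive a jump: near a no-slip wall the gradient can be unbounded, as shown by Kang \cite{K} and by Seregin and \v Sver\'ak \cite{SS}. To our knowledge, the validity of a local Lipschitz estimate for \eqref{eq:S} without the pressure was open even for one flat interface at rest.

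We prove this estimate for any finite number of moving $C^{1,\alpha}$ interfaces, with a constant independent of their distances (Theorem \ref{thm:A}). We then deduce the Lipschitz bound for \eqref{eq:NS} under Serrin's condition (Theorem \ref{thm:B}). We also determine how much of the stationary theory is lost. For laminates, bounded variation takes the place of measurability, and the dependence on the variation is sharp (Theorem \ref{thm:C}). There is no piecewise $C^1$ estimate, and the densities of the fluids have to be equal (Proposition \ref{prop:ex}).

\subsubsection*{Outline of the proofs}
As in \cite{LV,LN}, we compare the medium near each point with a laminate $\bar A(z)$, $z=x_d$, and approximate $u$ successively by solutions of the laminated system. We measure the error in $L_\infty$ with respect to time, as in \cite{DKw,DLW}, and remove the pressure through the vorticity, as in \cite{S,DP,DKw}.

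The approximating functions cannot be polynomials or steady laminar flows. A strain $M(t)x$ with rough time dependence produces a jump of traction at each interface, which emits shear layers of every thickness. We therefore use the \emph{layered flows}
\[
P(t,x)=M(t)x+\Omega(t,z),
\]
where $M$ is merely bounded and $\Omega$ solves a one-dimensional parabolic system driven by $M$. We show that, in any measurable laminate, every solution is approximated by a layered flow to order $3/2$.

It remains to bound the gradient of a layered flow in terms of $\|M\|_{L_\infty}$. This is possible when the response of the one-dimensional system to a step in time has bounded variation in $t$. We differentiate the resolvent with respect to a dilation of $z$. This bounds the variation of the response in $t$ by the variation of $\bar A$ in $z$. For layers in geometric progression the converse inequality holds as well, which gives the counterexamples.

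\subsubsection*{Organization}
The results are stated in Section \ref{sec:main}. Section \ref{sec:pre} collects estimates valid for measurable coefficients. The one-dimensional system is analyzed in Section \ref{sec:flux}, and the approximation by layered flows is carried out in Section \ref{sec:approx}. Section \ref{sec:proofs} completes the proofs. Two standard lemmas are proved in Appendix \ref{app}.

\section{Notation and main results}\label{sec:main}

\subsection{Notation}
We write $x=(x',z)$ with $z=x_d$, and $v=(v',v^d)$ for vectors. We identify $\R^{d-1}$ with $\R^{d-1}\times\{0\}$. Our conventions are $(Du)^{ij}=D_ju^i$, $(\Div F)^i=D_jF^{ij}$, and $(v\otimes w)^{ij}=v^iw^j$, with summation over repeated indices from $1$ to $d$. Set
\[
C_r=(-r,r)^d,\qquad Q_r=(-r^2,0)\times C_r,\qquad Q^1_r=(-r^2,0)\times(-r,r).
\]
The mean of $g$ over a set $Q$ is $(g)_Q$, and $[u]_r(t)$ is the mean of $u(t,\cdot)$ over $C_r$. In $L_sL_q$ the first exponent refers to time. On a cylinder $Q$ we use the energy space
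\[
V(Q)=L_\infty L_2(Q)\cap L_2H^1(Q),\qquad \|u\|_{V(Q)}=\|u\|_{L_\infty L_2(Q)}+\|Du\|_{L_2(Q)} .
\]
Recall that $V\subset L_{2+4/d}$, and that $V\subset L_6$ in one space dimension. The total variation of a function of $z$ is denoted by $\Var$. The norm of $C^\alpha_x$ is the supremum over $t$ of the $C^\alpha$ norm in $x$. Constants $N$ and $c$ are positive and may change from line to line. In Sections \ref{sec:pre}--\ref{sec:approx} they depend only on $d$ and $\nu$, unless a subscript indicates otherwise.

\subsection{Main results}

\begin{definition}
A \emph{weak solution} of \eqref{eq:S} in a cylinder $Q$ is a divergence-free field $u\in V(Q)$ such that
\[
\int_Q\big(-u\cdot\partial_t\phi+(A\,Du+F):D\phi\big)\,dx\,dt=0
\]
for all divergence-free $\phi\in C_0^\infty(Q)$. For \eqref{eq:NS}, replace $F$ by $F-u\otimes u$.
\end{definition}

Nothing is assumed about $p$. Adding a bounded function of $t$ to $u$, or a function of $t$ to $F$, preserves weak solutions of \eqref{eq:S}.

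\begin{definition}\label{def:medium}
Let $m\in\mathbb N$, $\alpha\in(0,1]$, and $\Lambda\ge1$. Let $h_1\le\dots\le h_m$ be functions on $(-1,0)\times\R^{d-1}$ such that
\[
|D_{x'}h_j|\le\Lambda,\qquad [D_{x'}h_j(t,\cdot)]_{C^\alpha}\le\Lambda,\qquad |h_j(t,x')-h_j(s,x')|\le\Lambda|t-s|^{(1+\alpha)/2}.
\]
Put $h_0=-\infty$, $h_{m+1}=\infty$, and $\cD_j=\{h_j(t,x')<z<h_{j+1}(t,x')\}$. We call $(A,F)$ an \emph{$(m,\alpha,\Lambda)$-composite} if
\[
A=\sum_{j=0}^mA_j1_{\cD_j},\qquad F=\sum_{j=0}^mF_j1_{\cD_j}\qquad\text{in }Q_1,
\]
where each $A_j$ satisfies \eqref{eq:ell} and $[A_j]_{C^{\alpha/2,\alpha}_{t,x}(Q_1)}\le\Lambda$, and $|F|_\alpha:=\max_j\|F_j\|_{C^\alpha_x(Q_1)}$ is finite.
\end{definition}

Ordered graphs are the usual local description of a medium with finitely many inclusions; see \cite[Section 3.1]{CDX}. Here the graphs may coincide on arbitrary sets, and the $F_j$ are only measurable in time.

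\begin{theorem}\label{thm:A}
Let $(A,F)$ be an $(m,\alpha,\Lambda)$-composite. Every weak solution of \eqref{eq:S} in $Q_1$ satisfies
\[
\|Du\|_{L_\infty(Q_{1/2})}\le N\big(\|u\|_{L_\infty L_2(Q_1)}+|F|_\alpha\big),\qquad N=N(d,\nu,m,\alpha,\Lambda).
\]
\end{theorem}

The next result carries the interior criterion of Serrin \cite{S} and Struwe \cite{St} across the interfaces.

\begin{theorem}\label{thm:B}
Let $(A,F)$ be an $(m,\alpha,\Lambda)$-composite and let $u$ be a weak solution of \eqref{eq:NS} in $Q_1$. If
\[
u\in L_sL_q(Q_1),\qquad \frac2s+\frac dq\le1,\qquad d<q\le\infty,
\]
then $Du\in L_\infty(Q_{1/2})$. In particular, if $d=2$, this holds for every weak solution.
\end{theorem}

For a laminate $A=A(z)$, let $\mathcal N(A)\in(0,\infty]$ be the best constant in the inequality
\[
\|Du\|_{L_\infty(Q_{1/2})}\le\mathcal N(A)\,\|u\|_{L_\infty L_2(Q_1)}
\]
for weak solutions of \eqref{eq:S} in $Q_1$ with $F=0$.

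\begin{theorem}\label{thm:C}\leavevmode
\begin{enumerate}
\item If $A=A(z)$ satisfies \eqref{eq:ell}, then $\mathcal N(A)\le N(d,\nu)(1+\Var A)$.
\item There is an absolute constant $\varrho\in(0,1/2]$ with the following property. Given any sequence $(\mu_j)_{j\ge0}$ in $[1,2]$, let
\[
\mu(z)=\mu_0\ \text{ for }|z|>\varrho,\qquad \mu(z)=\mu_j\ \text{ for }\varrho^{2j+1}<|z|\le\varrho^{2j-1},\ j\ge1,
\]
and define $A$ by \eqref{eq:newton} with $\mu_*=1$. Then $\mathcal N(A)\ge c(d)(1+\Var\mu)$. If $\Var\mu=\infty$, there is a weak solution with $F=0$ and $Du\notin L_\infty(Q_{1/2})$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:ex}
Let $\mu=\mu_\pm$ and $\rho=\rho_\pm$ in $\{\pm z>0\}$, with positive constants $\mu_\pm,\rho_\pm$, and consider
\begin{equation}\label{eq:two}
\rho\,\partial_tu-\Div\big(\mu(Du+Du^T)\big)+\nabla p=0,\qquad\Div u=0\qquad\text{in }Q_1.
\end{equation}
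\begin{enumerate}
\item If $\rho_+=\rho_-=1$ and $\mu_+\ne\mu_-$, there is a family of weak solutions, bounded in $V(Q_1)$, whose gradients have no common modulus of continuity in $x$ on $Q_{1/2}\cap\{z>0\}$.
\item If $\rho_+\neq\rho_-$, there is a weak solution $u\in V(Q_1)\cap L_\infty(Q_1)$ with $Du\notin L_\infty(Q_{1/2})$.
\end{enumerate}
\end{proposition}

\begin{remark}\leavevmode
\begin{enumerate}
\item By Theorem \ref{thm:C}, the worst constant for $m$ parallel flat interfaces and constant phases is of order exactly $m$. For stationary Stokes systems and for parabolic systems it is bounded independently of $m$ \cite{DKim,CD,D}.
\item By \eqref{eq:serrin}, the norm $L_\infty L_2$ in Theorem \ref{thm:A} cannot be replaced by $L_sL_2$ with $s<\infty$.
\item The stationary result in \cite{CDX} also allows Dini moduli and a nonzero divergence. We do not consider these extensions. In Theorem \ref{thm:B} the regularity of the interfaces is a hypothesis, and we make no claim that the flow propagates it.
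\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:pre}

\subsection{Basic estimates}
The following two lemmas are standard, and their proofs are recalled in Appendix \ref{app}. Let $S=(-1,0)\times\R^d$.

\begin{lemma}\label{lem:whole}
Let $A$ be measurable and satisfy \eqref{eq:ell} in $S$, and let $G,f\in L_2(S)$. The problem
\begin{equation}\label{eq:whole}
\partial_tw-\Div(A\,Dw)+\nabla p=\Div G+f,\qquad\Div w=0,\qquad w(-1,\cdot)=0
\end{equation}
has a unique weak solution $w\in V(S)$, and
\begin{equation}\label{eq:energy}
\|w\|_{V(S)}^2\le N\big(\|G\|_{L_2(S)}^2+\|f\|_{L_2(S)}\|w\|_{L_2(S)}\big).
\end{equation}
There is $q_0=q_0(d,\nu)\in(2,2+4/d]$ such that
\begin{equation}\label{eq:meyers}
\|Dw\|_{L_{q_0}(S)}\le N\big(\|G\|_{L_{q_0}(S)}+\|f\|_{L_2(S)}\big).
\end{equation}
\end{lemma}

In the next lemma and in Section \ref{sec:flux}, $B=B(z)$ is a measurable real $n\times n$ matrix, $n\le d$, with
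\begin{equation}\label{eq:ellB}
B\zeta\cdot\zeta\ge\nu|\zeta|^2,\qquad|B\zeta|\le\nu^{-1}|\zeta|\qquad\text{for all }\zeta\in\R^n.
\end{equation}

\begin{lemma}\label{lem:1d}
Let $\Omega\in V(Q^1_1)$ solve $\partial_t\Omega=D_z(BD_z\Omega+g)+f$ in $Q_1^1$.
\begin{enumerate}
\item If $g=f=0$, then $\|D_z\Omega\|_{L_\infty(Q^1_{1/2})}\le N\|D_z\Omega\|_{L_2(Q^1_1)}$.
\item In general,
\[
\|\Omega\|_{C^{1/4,1/2}_{t,z}(Q^1_{1/2})}+\sup_{0<r\le1/2}r^{-1}\|D_z\Omega\|_{L_2(Q^1_r)}\le N\big(\|\Omega\|_{V(Q_1^1)}+\|g\|_{L_6(Q^1_1)}+\|f\|_{L_2(Q_1^1)}\big).
\]
\end{enumerate}
\end{lemma}

\subsection{Local estimates without the pressure}
Let $u$ be a weak solution of \eqref{eq:S} and put $\Sigma=A\,Du+F$. Testing with $D_j\psi\,e_i-D_i\psi\,e_j$ gives the vorticity equation
\begin{equation}\label{eq:vort}
\partial_t(D_ju^i-D_iu^j)=D_k\big(D_j\Sigma^{ik}-D_i\Sigma^{jk}\big).
\end{equation}
We localize $u$ by cutting off its vorticity. Related devices are Jin's test functions \cite{J} and Wolf's local pressure \cite{W}.

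\begin{lemma}\label{lem:local}
Let $A$ be measurable and satisfy \eqref{eq:ell}, let $F\in L_2(Q_1)$, and let $u$ be a weak solution of \eqref{eq:S} in $Q_1$.
\begin{enumerate}
\item $\|Du\|_{L_2(Q_{7/8})}\le N\big(\|u\|_{L_2(Q_1)}+\|F\|_{L_2(Q_1)}\big)$.
\item If $F=0$, then $\|Du\|_{L_{q_0}(Q_{1/2})}\le N\|u\|_{V(Q_1)}$.
\item If $F=0$ and $A=A(z)$, then $\|D_{x'}^ku\|_{V(Q_{1/2})}\le N_k\|u\|_{V(Q_1)}$ for every $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $A$ to $S$ so that \eqref{eq:ell} holds, and in case (iii) so that it still depends only on $z$. Fix $1/2\le r<R\le1$. Let $\eta$ be a standard cutoff that equals $1$ on $Q_r$ and vanishes in $S\setminus Q_{(r+R)/2}$. In this proof the constants may also contain a fixed power of $(R-r)^{-1}$.

Let $J=(1-\Delta)^{-1}$ on $\R^d$. For $\zeta\in\{\eta,\partial_t\eta\}$ and a vector-valued distribution $v$, define
\[
(T_\zeta v)^i=-D_jJ\big(\zeta(D_jv^i-D_iv^j)\big).
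\]
Then $\Div T_\zeta v=0$. The product rule and the identity $-\Delta J=1-J$ give
\begin{equation}\label{eq:T}
T_\zeta v=\zeta v+\nabla J\Div(\zeta v)+Y_\zeta v,\qquad (Y_\zeta v)^i=-J(\zeta v^i)+D_jJ\big(v^iD_j\zeta-v^jD_i\zeta\big).
\end{equation}
At each time, $Y_\zeta$ is bounded from $H^k(C_R)$ to $H^{k+1}(\R^d)$ for $k=-1,0,1$.

Put $w=T_\eta u$. Since $\Div u=0$, we have $w=\eta u+y$ with $y=Y_\eta u+\nabla J(u\cdot\nabla\eta)$, and
\begin{equation}\label{eq:y}
\|y(t)\|_{H^{k+1}(\R^d)}\le N\|u(t)\|_{H^k(C_R)},\qquad k=0,1.
\end{equation}
By \eqref{eq:vort}, $\partial_tw=T_\eta\Div\Sigma+T_{\partial_t\eta}u$. Apply \eqref{eq:T} to the first term, and substitute $\eta Du=Dw-H$, where $H=u\otimes\nabla\eta+Dy$. It follows that $w$ solves \eqref{eq:whole} with
\[
G=\eta F-AH,\qquad f=-\Sigma\nabla\eta+Y_\eta\Div\Sigma+T_{\partial_t\eta}u .
\]
These quantities satisfy
\begin{gather*}
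\|w\|_{L_2(S)}+\|H\|_{L_2(S)}+\|Dy\|_{L_2(S)}\le N\|u\|_{L_2(Q_R)},\qquad \|H\|_{V(S)}+\|Dy\|_{V(S)}\le N\|u\|_{V(Q_R)},\\
\|f\|_{L_2(S)}\le N\big(\|Du\|_{L_2(Q_R)}+\|u\|_{L_2(Q_R)}+\|F\|_{L_2(Q_R)}\big).
\end{gather*}
In $Q_r$ we have $Du=Dw-Dy$.

(i) By \eqref{eq:energy} and Young's inequality, for some fixed $l$,
\[
\|Du\|_{L_2(Q_r)}\le\tfrac12\|Du\|_{L_2(Q_R)}+N(d,\nu)(R-r)^{-l}\big(\|u\|_{L_2(Q_1)}+\|F\|_{L_2(Q_1)}\big).
\]
The usual iteration over radii removes the first term on the right.

(ii) This follows from \eqref{eq:meyers} and the embedding $V(S)\subset L_{q_0}(S)$.

(iii) Let $\delta$ be a difference quotient in a direction $e_i$ with $i<d$. Then $\delta w$ solves \eqref{eq:whole} with right-hand side $-\Div(A\,\delta H)+\delta f$. Here $\delta f=D_i\tilde f$, where $\tilde f$ is an average of translates of $f$. Hence \eqref{eq:energy} gives $\|D_{x'}w\|_{V(S)}\le N\|u\|_{V(Q_R)}$, and therefore $\|D_{x'}u\|_{V(Q_r)}\le N\|u\|_{V(Q_R)}$. Since $D_iu$ is again a weak solution, the argument can be repeated on smaller cylinders.
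\end{proof}

\section{Estimating the flux of a one-dimensional system}\label{sec:flux}

Let $B$ satisfy \eqref{eq:ellB} on $\R$, and let $b:\R\to\R^n$ be bounded with compact support. For a bounded measurable function $a:(0,\infty)\to\R$, let $\Omega$ be the energy solution of
\begin{equation}\label{eq:1d}
\partial_t\Omega=D_z\sigma,\qquad\sigma=B(z)D_z\Omega+a(t)b(z)\quad\text{in }(0,\infty)\times\R,\qquad\Omega(0,\cdot)=0 .
\end{equation}
It satisfies
\begin{equation}\label{eq:1denergy}
\|\Omega\|_{V((0,T)\times\R)}\le N\|a\|_{L_2(0,T)}\|b\|_{L_2(\R)}.
\end{equation}
Let $k(t,z)$ denote the flux $\sigma$ that corresponds to $a\equiv1$.

\begin{proposition}\label{prop:flux}\leavevmode
\begin{enumerate}
\item The function $k$ is continuous for $t>0$. For every $\zeta\in\R^n$,
\[
|k(t,z)-\zeta|\le Nt^{-1/2}\int_\R e^{-c|y-z|/\sqrt t}\,|b(y)-\zeta|\,dy .
\]
\item If $B$ and $b$ have bounded variation, then
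\[
\|\sigma\|_{L_\infty}+\|D_z\Omega\|_{L_\infty}\le N\big(\Var b+\|b\|_{L_\infty}\Var B\big)\|a\|_{L_\infty}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $E=B^{-1}$. By \eqref{eq:ellB}, there is $\epsilon=\epsilon(\nu)>0$ such that $|\arg(E\xi\cdot\bar\xi)|\le\pi/2-3\epsilon$ for $0\neq\xi\in\mathbb C^n$. Let $\lambda\ne0$ and $|\arg\lambda|<\pi/2+2\epsilon$. The numbers $\lambda E\xi\cdot\bar\xi$ and the positive reals then lie in a sector of opening at most $\pi-\epsilon$. Consequently
\[
\Big|\int_\R\big(\lambda E\psi\cdot\bar\psi+|\psi'|^2\big)\,dz\Big|\ge c\int_\R\big(|\lambda||\psi|^2+|\psi'|^2\big)\,dz\ge c|\lambda|^{1/2}\|\psi\|_{L_\infty}^2,\qquad\psi\in H^1(\R).
\]
By the Lax--Milgram lemma, $\lambda E-D_z^2$ has a Green matrix $G_\lambda(z,y)$. Let $\phi=\min\{c|\lambda|^{1/2}|z-y|,L\}$. For small $c$, the displayed inequality persists when the form is conjugated by $e^\phi$. Applying it to the columns of $e^\phi G_\lambda(\cdot,y)$ and letting $L\to\infty$, we get
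\begin{equation}\label{eq:green}
|G_\lambda(z,y)|\le N|\lambda|^{-1/2}e^{-c|\lambda|^{1/2}|z-y|}.
\end{equation}
A cutoff argument then shows that every bounded solution of $\lambda E\psi-\psi''=h\in L_\infty$ equals $\int G_\lambda(\cdot,y)h(y)\,dy$.

Let $\sigma_\lambda\in H^1(\R)$ solve $\lambda E\sigma_\lambda-\sigma_\lambda''=\lambda Eb$. It depends holomorphically on $\lambda$, and $\|\sigma_\lambda\|_{L_2}\le N\|b\|_{L_2}$. Applying the representation to $\sigma_\lambda-\zeta$ gives
\begin{equation}\label{eq:sigma}
|\sigma_\lambda(z)-\zeta|\le N|\lambda|^{1/2}\int_\R e^{-c|\lambda|^{1/2}|y-z|}|b(y)-\zeta|\,dy.
\end{equation}
In particular, $|\sigma_\lambda|\le N\|b\|_{L_\infty}$.

For $\operatorname{Re}\lambda>0$, the Laplace transform of \eqref{eq:1d} with $a\equiv1$ reads $\lambda\hat\Omega=\hat k'$ and $\hat k=B\hat\Omega'+b/\lambda$. Eliminating $\hat\Omega$ gives $\hat k=\sigma_\lambda/\lambda$. By the inversion formula,
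\begin{equation}\label{eq:inv}
k(t,z)=\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}\sigma_\lambda(z)\frac{d\lambda}\lambda .
\end{equation}
Here $\Gamma_t$ is the boundary of $\{|\lambda|>1/t,\ |\arg\lambda|<\pi/2+\epsilon\}$, oriented upward. On this contour,
\begin{equation}\label{eq:contour}
|\lambda|\ge\frac1t,\qquad\int_{\Gamma_t}|e^{\lambda t}||\lambda|^{-1/2}|d\lambda|\le Nt^{-1/2},\qquad\frac1{2\pi i}\int_{\Gamma_t}e^{\lambda t}\frac{d\lambda}{\lambda}=1 .
\end{equation}
Assertion (i) follows from \eqref{eq:sigma}--\eqref{eq:contour}.

(ii) Define the finite measure $\mathfrak m=|db|+\|b\|_{L_\infty}|dB|$. We claim that
\begin{equation}\label{eq:vark}
\int_0^\infty|\partial_tk(t,z)|\,dt\le N\mathfrak m(\R)\qquad\text{for every }z.
\end{equation}
By translation we may take $z=0$. For $1<\tau<2$ put
\[
\psi(y)=\sigma_{\lambda/\tau^2}(\tau y),\qquad E^\tau(y)=E(\tau y),\qquad b^\tau(y)=b(\tau y).
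\]
Then $\psi''=\lambda E^\tau(\psi-b^\tau)$, and so
\[
(\lambda E-D_y^2)(\psi-\sigma_\lambda)=\lambda\big(E(b^\tau-b)+(E-E^\tau)(\psi-b^\tau)\big).
\]
The right-hand side is at most $N|\lambda|\,\mathfrak m(I_y)$ in absolute value, where $I_y$ is the closed interval with endpoints $y$ and $\tau y$. For fixed $x$, the set of $y$ with $x\in I_y$ has length at most $(\tau-1)|x|$, and $|y|\ge|x|/2$ on it. By \eqref{eq:green} and Fubini's theorem,
\[
|\sigma_{\lambda/\tau^2}(0)-\sigma_\lambda(0)|\le N(\tau-1)\int_\R|\lambda|^{1/2}|x|e^{-c|\lambda|^{1/2}|x|}\,d\mathfrak m(x).
\]
Dividing by $\tau-1$ and letting $\tau\downarrow1$, we obtain
\[
|\partial_\lambda\sigma_\lambda(0)|\le N|\lambda|^{-1/2}\int_\R|x|e^{-c|\lambda|^{1/2}|x|}\,d\mathfrak m(x).
\]
Differentiate \eqref{eq:inv} in $t$, keeping the contour locally fixed, and integrate by parts in $\lambda$. Together with \eqref{eq:contour} this gives
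\[
|\partial_tk(t,0)|=\frac1{2\pi t}\Big|\int_{\Gamma_t}e^{\lambda t}\partial_\lambda\sigma_\lambda(0)\,d\lambda\Big|\le\frac Nt\int_\R\frac{|x|}{\sqrt t}\,e^{-c|x|/\sqrt t}\,d\mathfrak m(x).
\]
For $x\ne0$, the integral of $|x|t^{-3/2}e^{-c|x|/\sqrt t}$ over $t>0$ equals $2/c$. This proves \eqref{eq:vark}.

Suppose that $a$ is a step function equal to $a_j$ on $(t_j,t_{j+1})$, where $t_0=0$, and put $a_{-1}=0$. By linearity and invariance under time translations,
\begin{equation}\label{eq:step}
\sigma(t,z)=\sum_{t_j<t}(a_j-a_{j-1})\,k(t-t_j,z).
\end{equation}
Summation by parts, (i) with $\zeta=0$, and \eqref{eq:vark} give $|\sigma|\le N(\|b\|_{L_\infty}+\mathfrak m(\R))\|a\|_{L_\infty}$. A general $a$ is a local $L_2$ limit of step functions with the same bound, so \eqref{eq:1denergy} extends the estimate to it. Finally, $\|b\|_{L_\infty}\le\Var b$ and $D_z\Omega=E(\sigma-ab)$.
\end{proof}

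\section{Estimating the rate of approximation by layered flows}\label{sec:approx}

We use the seminorm
\[
\Phi(u,r)=\frac1r\esssup_{-r^2<t<0}\Big(\fint_{C_r}|u-[u]_r(t)|^2dx\Big)^{1/2}+(|Du|^2)_{Q_r}^{1/2}.
\]
It vanishes on functions of $t$ and is compatible with the scaling $u\mapsto r^{-1}u(r^2t,rx)$. Moreover,
\begin{equation}\label{eq:Phi}
\Phi(u,r')\le(r/r')^{d/2+1}\Phi(u,r)\quad(r'\le r),\qquad\Phi(u,r)\le N\|Du\|_{L_\infty(Q_r)}.
\end{equation}
Throughout this section, $\bar A=\bar A(z)$ satisfies \eqref{eq:ell} and $\bar F=\bar F(t,z)$ is bounded. The \emph{laminated system} is
\begin{equation}\label{eq:lam}
\partial_tv-\Div(\bar A\,Dv)+\nabla p=\Div\bar F,\qquad\Div v=0 .
\end{equation}
The main theorems rest on the following estimate at one point.

\begin{proposition}\label{prop:point}
There are $\kappa\in(0,1/16]$ and $\varepsilon_0\in(0,1)$, depending only on $d$ and $\nu$, with the following property. Let $u$ and $P_0$ be weak solutions in $Q_{r_0}$ of \eqref{eq:S} and \eqref{eq:lam}, respectively. Suppose that $F\in L_2(Q_{r_0})$ and that
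\[
K:=1+\Var\bar A<\infty,\qquad L_0:=\|DP_0\|_{L_\infty(Q_{r_0})}<\infty .
\]
Put $r_k=\kappa^kr_0$ and
\[
a_k=(|A-\bar A|^2)^{1/2}_{Q_{r_k}},\qquad f_k=\inf_{\Theta=\Theta(t)}(|F-\bar F-\Theta|^2)_{Q_{r_k}}^{1/2}.
\]
If $K\sum_ka_k\le\varepsilon_0$, then for all $n\ge0$,
\[
\Phi(u,r_n)\le NK\Big(\Phi(u,r_0)+L_0+\sum_{k<n}f_k\Big).
\]
\end{proposition}

We introduce layered flows in Section \ref{sub:flows}, show in Section \ref{sub:decay} that they approximate all solutions of \eqref{eq:lam}, and prove the proposition in Section \ref{sub:iter}.

\subsection{Layered flows}\label{sub:flows}
For $M\in\R^{d\times d}$ and $\zeta\in\R^{d-1}$, define
\[
\beta(z)M=\big((\bar A(z)M)e_d\big)',\qquad B(z)\zeta=\beta(z)(\zeta\otimes e_d).
\]
Since $B\zeta\cdot\zeta=\bar A(\zeta\otimes e_d):(\zeta\otimes e_d)$, the matrix $B$ satisfies \eqref{eq:ellB} with $n=d-1$.

\begin{definition}
A \emph{layered flow} in $Q_r$ with datum $\bar F$ is a field $P=M(t)x+\Omega(t,z)$ with the following properties. The matrix $M$ is bounded, measurable, and trace-free, and $M-M^T$ does not depend on $t$. The function $\Omega\in V(Q^1_r)$ takes values in $\R^{d-1}$ and solves
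\begin{equation}\label{eq:flow}
\partial_t\Omega=D_z\big(BD_z\Omega+\beta M+(\bar Fe_d)'\big).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:flow}
A layered flow is a weak solution of \eqref{eq:lam} in $Q_r$. If $\bar F=0$ and $K=1+\Var\bar A<\infty$, then
\[
\|DP\|_{L_\infty(Q_{r/2})}\le NK\big(\|M\|_{L_\infty}+(|DP|^2)^{1/2}_{Q_r}\big).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a divergence-free test function. The term $Mx$ does not contribute to $\int P\cdot\partial_t\phi$, because its symmetric part is a gradient and its skew part is constant in time. The matrix $DP=M+D_z\Omega\otimes e_d$ depends only on $(t,z)$. Hence only the column $(\bar A\,DP+\bar F)e_d$ contributes to the stress term. Its last entry drops out because $\int\phi^d\,dx'=0$. What remains is the weak form of \eqref{eq:flow}, tested with $\int\phi'\,dx'$.

For the estimate, let $r=1$. Outside $(-1,1)$, extend $B$ by its limits at the endpoints and $\beta$ by zero. Let $\Omega_1$ solve \eqref{eq:flow} on $(-1,0)\times\R$ with zero initial value. Applying Proposition \ref{prop:flux} (ii) to each entry of $M$ gives $\|D_z\Omega_1\|_{L_\infty}\le NK\|M\|_{L_\infty}$. Now apply Lemma \ref{lem:1d} (i) to $\Omega-\Omega_1$.
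\end{proof}

\subsection{Approximation in a measurable laminate}\label{sub:decay}
The next lemma requires no regularity of $\bar A(z)$.

\begin{lemma}\label{lem:decay}
Let $v$ be a weak solution of \eqref{eq:lam} in $Q_1$ with $\bar F=0$, and let $0<\theta\le1/4$. There is a layered flow $P$ in $Q_\theta$ with datum zero such that
\[
\|M\|_{L_\infty}\le N\Phi(v,1),\qquad\Phi(v-P,\theta)\le N\theta^{1/2}\Phi(v,1).
\]
\end{lemma}

\begin{proof}
We may assume that $[v]_1(t)=0$ and $\Phi(v,1)\le1$. By Lemma \ref{lem:local} (iii) and the Sobolev embedding in $x'$, the field $v$ is a smooth function of $x'\in(-\frac12,\frac12)^{d-1}$ with values in $V(Q^1_{1/2})$, and
\begin{equation}\label{eq:slice}
\|D_{x'}^kv(\cdot,x',\cdot)\|_{V(Q^1_{1/2})}\le N_k .
\end{equation}
Only finitely many $k$ will be used.

\emph{Step 1: an equation without pressure.} Define
\[
\omega=D_zv'-\nabla_{x'}v^d,\qquad\sM=Dv-\omega\otimes e_d .
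\]
Then $\sM^{ij}=D_jv^i$ for $j<d$, $\sM^{id}=D_iv^d$ for $i<d$, and $\sM^{dd}=-\Div_{x'}v'$. Thus $\sM$ is trace-free and is a linear function of $D_{x'}v$. The only nonzero entries of $W=\sM-\sM^T$ are $W^{ij}=D_jv^i-D_iv^j$ with $i,j<d$.

Fix $\varphi\in C_0^\infty((-\frac12,\frac12))$ with integral one, and write $\langle g\rangle=\int\varphi g\,dz$. Let $\cI g$ be the primitive of $g$ in $z$ with $\langle\cI g\rangle=0$. Then $\cI D_zg=g-\langle g\rangle$, and $\cI$ is bounded from $L_2$ to $H^1\subset C^{1/2}$. Set
\begin{equation}\label{eq:Z}
Z=\cI\omega=v'-\langle v'\rangle-\cI\nabla_{x'}v^d .
\end{equation}
With $\Sigma=\bar A\,Dv$, equation \eqref{eq:vort} gives $\partial_t\omega^i=D_zD_k\Sigma^{ik}-D_iD_k\Sigma^{dk}$ for $i<d$. Apply $\cI$ and use $(\Sigma e_d)'=B\omega+\beta\sM$. We obtain
\begin{equation}\label{eq:Zeq}
\partial_tZ=D_z(BD_zZ+\beta\sM)+g_1+\cI g_2+g_3,
\end{equation}
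where
\[
g_1^i=\sum_{k<d}D_k\Sigma^{ik}-D_i\Sigma^{dd},\qquad g_2^i=-\sum_{k<d}D_iD_k\Sigma^{dk},\qquad g_3^i=-\langle g_1^i\rangle+\int\varphi'\,\Sigma^{id}\,dz .
\]
Note that $|g_1|\le N|DD_{x'}v|$, $|g_2|\le N|DD_{x'}^2v|$, and $g_3$ does not depend on $z$.

\emph{Step 2: H\"older and Morrey bounds.} Equation \eqref{eq:Zeq} and its derivatives in $x'$ hold on every slice $x'=\text{const}$. By \eqref{eq:slice}, on each slice $D^k_{x'}Z$ is bounded in $V(Q^1_{1/2})$, $D^k_{x'}\sM$ is bounded in $V\subset L_6$, and $D_{x'}^k(g_1+\cI g_2+g_3)$ is bounded in $L_2$. Lemma \ref{lem:1d} (ii), rescaled, yields
\begin{equation}\label{eq:Zhol}
\|D_{x'}^kZ\|_{C^{1/4,1/2}_{t,z}(Q^1_{1/4})}\le N_k,\qquad\|D_{x'}^k\omega\|_{L_2(Q^1_r)}\le N_kr\quad(0<r\le\tfrac14).
\end{equation}
H\"older's inequality gives $\|D^k_{x'}\sM\|_{L_2(Q^1_r)}\le N_kr$ as well. Therefore, uniformly in $x'$,
\begin{equation}\label{eq:morrey}
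\big(|DD_{x'}^kv(\cdot,x',\cdot)|^2\big)_{Q^1_r}^{1/2}\le N_kr^{-1/2},\qquad0<r\le\tfrac14 .
\end{equation}
Next, \eqref{eq:slice}, \eqref{eq:Z}, and \eqref{eq:Zhol} bound $D^k_{x'}v'$ in $C^{1/2}$ with respect to $z$, uniformly in $(t,x')$. The same is true of $D_{x'}^kv^d$, because $D_zv^d=-\Div_{x'}v'$ is bounded in $L_\infty L_2$ on each slice, together with its derivatives in $x'$. Using these bounds for $k=1,2$, we conclude that
\begin{equation}\label{eq:Mhol}
\|\sM(t,\cdot)\|_{C^{1/2}(C_{1/4})}\le N\qquad\text{for a.e. }t\in(-\tfrac1{16},0).
\end{equation}

\emph{Step 3: freezing the rotation.} Test \eqref{eq:vort}, for $i,j<d$, with $\theta^{-d}\psi(x/\theta)$, where $\psi\in C_0^\infty(C_1)$ has integral one. By \eqref{eq:Mhol} and \eqref{eq:morrey}, for a.e. $s,t\in(-\theta^2,0)$,
\[
|W(t,0)-W(s,0)|\le N\theta^{1/2}+N\theta\,(|DD_{x'}v|)_{Q_\theta}\le N\theta^{1/2}.
\]
Let $W_0$ be the mean of $W(t,0)$ over $(-\theta^2,0)$, and put $M(t)=\frac12(\sM+\sM^T)(t,0)+\frac12W_0$. This matrix is trace-free and has constant skew part. It satisfies
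\begin{equation}\label{eq:MM}
|M(t)|\le N,\qquad|\sM(t,x)-M(t)|\le N\theta^{1/2}\quad\text{in }Q_\theta .
\end{equation}

\emph{Step 4: construction of $P$.} On the slice $x'=0$, write
\[
g_1+\cI g_2+g_3=\tilde g+e(t),\qquad\tilde g=g_1+\int_0^zg_2\,dy .
\]
Then $e\in L_2$ does not depend on $z$, and $(|\tilde g|^2)^{1/2}_{Q^1_\theta}\le N\theta^{-1/2}$ by \eqref{eq:morrey}. Let $\chi(t,z)$ solve
\[
\partial_t\chi=D_z\big(BD_z\chi+\beta(\sM(t,0,z)-M(t))\big)+\tilde g\quad\text{in }Q^1_\theta
\]
with zero values on the parabolic boundary. The energy inequality, Poincar\'e's inequality, and \eqref{eq:MM} give
\[
\Phi(\chi,\theta)\le N\big(\theta^{1/2}+\theta(|\tilde g|^2)^{1/2}_{Q^1_\theta}\big)\le N\theta^{1/2}.
\]
By \eqref{eq:Zeq}, the function $\Omega=Z(t,0,z)-\chi-\int_{-\theta^2}^te$ solves \eqref{eq:flow} with $\bar F=0$. Hence $P=M(t)x+\Omega$ is a layered flow in $Q_\theta$.

Up to a function of $t$, we have $v-P=U+\chi$, where $U=v-M(t)x-Z(t,0,z)$. Moreover,
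\[
DU=\sM-M+\big(\omega(t,x',z)-\omega(t,0,z)\big)\otimes e_d .
\]
By \eqref{eq:MM} and \eqref{eq:morrey} with $k=1$, $(|DU|^2)^{1/2}_{Q_\theta}\le N\theta^{1/2}$. Also, $|D_{x'}U|\le N\theta^{1/2}$ throughout $Q_\theta$, and $|D_zU|\le N\theta^{1/2}$ on $x'=0$. Integrating from $0$ to $(0,z)$ and then to $(x',z)$ gives $|U(t,x)-U(t,0)|\le N\theta^{3/2}$. Thus $\Phi(U,\theta)\le N\theta^{1/2}$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:point}}\label{sub:iter}
We construct weak solutions $P_k$ of \eqref{eq:lam} in $Q_{r_k}$ with bounded gradients. Put
\[
L_k=\|DP_k\|_{L_\infty(Q_{r_k})},\qquad E_k=\Phi(u-P_k,r_k),\qquad e_k=a_kL_k+f_k .
\]
Suppose that $P_k$ is given, and write $r=r_k$. The field $u-P_k$ solves \eqref{eq:S} in $Q_r$ with the datum
\[
H=(A-\bar A)DP_k+F-\bar F-[F-\bar F]_r(t),\qquad(|H|^2)^{1/2}_{Q_r}\le e_k .
\]
Let $w_1$ be the solution given by Lemma \ref{lem:whole} on $(-r^2,0)\times\R^d$, with the coefficient $A$ (extended so that \eqref{eq:ell} holds) and right-hand side $\Div(1_{Q_r}H)$. Then $\Phi(w_1,r)\le Ne_k$, and $U=u-P_k-w_1$ solves \eqref{eq:S} in $Q_r$ with zero datum. Lemma \ref{lem:local} (ii), applied to $U-[U]_r(t)$, gives
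\[
(|DU|^{q_0})^{1/q_0}_{Q_{r/2}}\le N\Phi(U,r)\le N(E_k+e_k).
\]
Since $A-\bar A$ is bounded, H\"older's inequality yields, with $\delta=1-2/q_0$,
\[
\big(|(A-\bar A)DU|^2\big)^{1/2}_{Q_{r/2}}\le Na_k^\delta(E_k+e_k).
\]
Let $w_2$ be the solution on $(-r^2/4,0)\times\R^d$ with the coefficient $\bar A$ and right-hand side $\Div(1_{Q_{r/2}}(A-\bar A)DU)$. Then $\Phi(w_2,r/2)\le Na_k^\delta(E_k+e_k)$. The field $v=U-w_2$ solves \eqref{eq:lam} in $Q_{r/2}$ with zero datum, and $\Phi(v,r/2)\le N(E_k+e_k)$.

Apply Lemma \ref{lem:decay}, rescaled to $Q_{r/2}$, with $\theta=4\kappa$. Together with Lemma \ref{lem:flow} and \eqref{eq:Phi}, it provides a layered flow $P$ in $Q_{2\kappa r}$ with datum zero such that
\[
\Phi(v-P,\kappa r)\le N\kappa^{1/2}(E_k+e_k),\qquad\|DP\|_{L_\infty(Q_{\kappa r})}\le NK\kappa^{-d/2-1}(E_k+e_k).
\]
Set $P_{k+1}=P_k+P$. Since $u-P_{k+1}=w_1+w_2+(v-P)$, we have
\[
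E_{k+1}\le N_1\big(\kappa^{1/2}+\kappa^{-d/2-1}a_k^\delta\big)(E_k+e_k)+N_1\kappa^{-d/2-1}e_k .
\]
Fix $\kappa$ with $N_1\kappa^{1/2}\le1/4$, and require $N_1\kappa^{-d/2-1}\varepsilon_0^\delta\le1/4$. Then
\[
E_{k+1}\le\tfrac12E_k+Ne_k,\qquad L_{k+1}\le L_k+NK(E_k+e_k).
\]
Summing the first inequality gives $\sum_{k\le n}E_k\le2E_0+N\sum_{k<n}e_k$. Hence $L_n^*=\max_{k\le n}L_k$ satisfies
\[
L_n^*\le L_0+NK\Big(E_0+\sum_{k<n}f_k\Big)+NK\Big(\sum_ka_k\Big)L_n^* .
\]
If $\varepsilon_0$ is small, the last term can be absorbed. This bounds $L_n^*$, and then $E_n$, by $NK(L_0+E_0+\sum_{k<n}f_k)$. It remains to note that $E_0\le\Phi(u,r_0)+NL_0$ and $\Phi(u,r_n)\le E_n+NL_n$. \qed

\section{Proofs of the main results}\label{sec:proofs}

In the proofs of Theorems \ref{thm:A} and \ref{thm:B}, constants may also depend on $m$, $\alpha$, and $\Lambda$. The system \eqref{eq:S} keeps its form, with the same $\nu$, under rigid changes of the spatial coordinates. We need the following space-time version of a geometric observation from \cite{LV}; see also \cite{DX}.

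\begin{lemma}\label{lem:geom}
Let $\gamma=\alpha/(1+\alpha)$ and $X_0\in Q_{3/4}$. There are coordinates centered at $X_0$, obtained by a translation and a spatial rotation, and numbers $-\infty=z_0<z_1\le\dots\le z_m<z_{m+1}=\infty$ with the following property. In these coordinates the slabs $\bar\cD_j=\{z_j<z<z_{j+1}\}$ satisfy
\[
\sum_{j=0}^m\big|(\cD_j\triangle\bar\cD_j)\cap Q_r\big|\le Nr^\gamma|Q_r|,\qquad0<r\le\frac1{8\sqrt d}.
\]
\end{lemma}

\begin{proof}
Translate $X_0$ to the origin, and let $c_j=h_j(0,0)$ and $p_j=D_{x'}h_j(0,0)$. Choose $j_0$ so that $|c_{j_0}|$ is minimal. With a suitable sign, $g=\pm(h_j-h_{j_0})(0,\cdot)$ is nonnegative on $\R^{d-1}$. Hence
\[
0\le g(0)-s|Dg(0)|+2\Lambda s^{1+\alpha}\qquad\text{for all }s>0.
\]
Optimizing in $s$ gives $|p_j-p_{j_0}|\le Ng(0)^\gamma\le N|c_j|^\gamma$.

Let $\ell_j(x')=c_j+p_{j_0}\cdot x'$. For $|x|\le\sqrt d\,r$ and $-r^2<t<0$, we have
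\[
|h_j-\ell_j|\le N(|c_j|^\gamma r+r^{1+\alpha}),\qquad|h_j-x_d-c_j|+|\ell_j-x_d-c_j|\le N_1r .
\]
If $|c_j|>N_1r$, the sets $\{x_d>h_j\}$ and $\{x_d>\ell_j\}$ coincide in this region. Otherwise $|h_j-\ell_j|\le Nr^{1+\gamma}$ there. In either case they differ by a set of measure at most $Nr^{d+2+\gamma}$. Now rotate the coordinates so that the parallel hyperplanes $\{x_d=\ell_j\}$ become horizontal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix $X_0=(t_0,x_0)\in Q_{3/4}$ and use the coordinates of Lemma \ref{lem:geom}. The new cylinders $Q_r$ with $r\le1/(8\sqrt d)$ lie in the original $Q_{7/8}$. Define
\[
\bar A=\sum_jA_j(X_0)1_{\bar\cD_j},\qquad\bar F=\sum_jF_j(t,x_0)1_{\bar\cD_j}.
\]
Then $\Var\bar A\le N$, and Lemma \ref{lem:geom} gives
\[
(|A-\bar A|^2)^{1/2}_{Q_r}\le Nr^{\gamma/2},\qquad(|F-\bar F|^2)_{Q_r}^{1/2}\le N|F|_\alpha\,r^{\gamma/2}.
\]
Thus there is $\bar r=\bar r(d,\nu,m,\alpha,\Lambda)>0$ such that the smallness condition of Proposition \ref{prop:point} holds whenever $r_0\le\bar r$.

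Let $P_0=\Omega(t,z)$, where $\Omega$ solves \eqref{eq:flow} on $(-r_0^2,0)\times\R$ with $M=0$, datum $\bar F1_{|z|<1}$, and zero initial value. The source $(\bar Fe_d)'1_{|z|<1}$ is a sum of at most $(m+1)d$ terms of the form $a(t)b(z)$, where $|a|\le|F|_\alpha$ and $b$ is a unit vector times the indicator of an interval. By Proposition \ref{prop:flux} (ii) and Lemma \ref{lem:flow}, $P_0$ solves \eqref{eq:lam} in $Q_{r_0}$ and $L_0\le N|F|_\alpha$.

For later use we allow an additional datum $F'\in L_2$. If $u$ solves \eqref{eq:S} with $F+F'$ in place of $F$, then Proposition \ref{prop:point} gives
\begin{equation}\label{eq:final}
\Phi(u,r_n)\le N_2\Big(\Phi(u,r_0)+|F|_\alpha+\sum_{k<n}\inf_{\Theta(t)}(|F'-\Theta|^2)^{1/2}_{Q_{r_k}}\Big),
\end{equation}
where $N_2$ is independent of $n$, $X_0$, and $r_0\le\bar r$.

Now take $F'=0$ and $r_0=\bar r$, and let $X_0$ be a parabolic Lebesgue point of $|Du|^2$. Letting $n\to\infty$, we obtain
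\[
|Du(X_0)|\le N\big(\|u\|_{V(Q_{7/8})}+|F|_\alpha\big).
\]
Lemma \ref{lem:local} (i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
After decreasing $s$, we may assume that $2/s+d/q=1$, so that $2\le s<\infty$. Define $s_*$ and $q_*$ by $1/s_*=1/2-1/s$ and $1/q_*=1/2-1/q$. Then $2/s_*+d/q_*=d/2$ and $s_*>2$, so $V\subset L_{s_*}L_{q_*}$. In particular $u\otimes u\in L_2(Q_1)$, and \eqref{eq:final} applies with $F'=-u\otimes u$.

Write $\bar u=[u]_r(t)$. We have
\[
u\otimes u-\bar u\otimes\bar u=(u-\bar u)\otimes u+\bar u\otimes(u-\bar u),\qquad\|u-\bar u\|_{L_{s_*}L_{q_*}(Q_r)}\le Nr^{d/2+1}\Phi(u,r).
\]
H\"older's inequality therefore gives
\[
(|u\otimes u-\bar u\otimes\bar u|^2)^{1/2}_{Q_r}\le N\|u\|_{L_sL_q(Q_r)}\Phi(u,r).
\]
Insert this in \eqref{eq:final} and apply the discrete Gronwall inequality. The result is
\begin{equation}\label{eq:gron}
\Phi(u,r_n)\le N_2\big(\Phi(u,r_0)+|F|_\alpha\big)\prod_{k<n}\big(1+N\|u\|_{L_sL_q(Q_{r_k})}\big).
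\end{equation}

Since $s<\infty$, we can choose $r_0$, depending on $u$ but not on $X_0\in Q_{3/4}$, so that each factor is at most $\kappa^{-1/2}$. Then $\Phi(u,r_n)\le N_ur_n^{-1/2}$. Apply this at a countable dense set of centers. For a.e. $t\in(-9/16,0)$, all $x_0\in C_{3/4}$, and all $n$, the $L_2$ mean oscillation of $u(t,\cdot)$ on the ball of radius $r_n$ about $x_0$ is then at most $N_ur_n^{1/2}$. Summing over $n$ and using $u\in L_\infty L_2$, we find that $u\in L_\infty(Q_{3/4})$.

For $X_0\in Q_{1/2}$ it follows that $\|u\|_{L_sL_q(Q_{r_k})}\le N_ur_k$. The products in \eqref{eq:gron} are thus bounded uniformly in $n$ and $X_0$, and $Du\in L_\infty(Q_{1/2})$ by Lebesgue differentiation. When $d=2$, the hypothesis holds with $s=q=4$, because $V\subset L_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) At each point of $Q_{1/2}$, apply Proposition \ref{prop:point} with $\bar A=A$, $P_0=0$, and $r_0=1/8$. Then $a_k=f_k=0$, and the claim follows from Lebesgue differentiation and Lemma \ref{lem:local} (i).

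(ii) Let $\delta_i=|\mu_{i+1}-\mu_i|\le1$, so that $\Var\mu=2\sum_i\delta_i$. We use Section \ref{sec:flux} for the scalar equation with $B=\mu$ and $b=\mu1_{|z|<1}$. For a.e. $y$,
\[
|b(y)-\mu_j|\le\sum_{i\ge j}\delta_i1_{|y|\le\varrho^{2i+1}}+\sum_{i<j}\delta_i1_{|y|>\varrho^{2i+1}}+2\cdot1_{|y|\ge1}.
\]
Let $t_j=\varrho^{4j}$ and $k_j=k(t_j,0)$. Proposition \ref{prop:flux} (i) with $\zeta=\mu_j$ gives
\[
|k_j-\mu_j|\le N\sum_{i\ge0}\varrho^{|2(i-j)+1|}\delta_i+N\varrho^{2j}.
\]
For $\varrho\le1/2$, summing the geometric series yields
\[
\sum_{j=0}^n|k_j-\mu_j|\le N_3\varrho\sum_{i<n}\delta_i+N,
\]
with absolute constants. Fix $\varrho$ so that $N_3\varrho\le1/4$. Then
\begin{equation}\label{eq:lower}
\sum_{j<n}|k_j-k_{j+1}|\ge\frac12\sum_{j<n}\delta_j-N.
\end{equation}

Let $a(t)=\operatorname{sign}(k_j-k_{j+1})$ on $(-t_j,-t_{j+1})$ for $0\le j<n$, and let $a(t)=0$ for $t>-t_n$. Let $\Omega$ solve \eqref{eq:1d}, with the initial time moved to $-1$, and set
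\[
u_n=\tfrac12a(t)(ze_1+x_1e_d)+\Omega(t,z)e_1 .
\]
For the tensor \eqref{eq:newton} and this strain, \eqref{eq:flow} reduces to $\partial_t\Omega=D_z(\mu(D_z\Omega+a))$ in $Q_1^1$. Hence $u_n$ is a layered flow in $Q_1$, and $\|u_n\|_{V(Q_1)}\le N(d)$ by \eqref{eq:1denergy}.

For $t>-t_n$ we have $\mu D_zu_n^1=\sigma$. By \eqref{eq:step}, $\sigma$ is continuous near $(0,0)$, and $\sigma(0,0)=\sum_{j<n}|k_j-k_{j+1}|$. Thus \eqref{eq:lower} gives
\[
\|Du_n\|_{L_\infty(Q_{1/2})}\ge\frac14\sum_{j<n}\delta_j-N .
\]
A rigid rotation shows that $\mathcal N(A)\ge c(d)$. These two bounds give $\mathcal N(A)\ge c(d)(1+\Var\mu)$.

Finally, the weak solutions form a closed subspace of $V(Q_1)$. If all of them had gradients in $L_\infty(Q_{1/2})$, the map $u\mapsto Du|_{Q_{1/2}}$ would be bounded by the closed graph theorem. When $\Var\mu=\infty$, the sequence $(u_n)$ rules this out.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
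Let $\tau\ge100$. Square roots are taken with positive real part.

(i) Put
\[
u_\tau=\operatorname{Re}\Big[e^{i\tau t}\big(\tfrac12(ze_1+x_1e_d)+\psi(z)e_1\big)\Big],\qquad\psi=\frac{\sqrt{\mu_+}-\sqrt{\mu_-}}{\sqrt{i\tau}}\,e^{-\sqrt{i\tau/\mu_\pm}\,|z|}\quad(\pm z>0).
\]
Both $\psi$ and $\mu(\psi'+1)$ are continuous at $0$, and $i\tau\psi=(\mu(\psi'+1))'$. Hence $u_\tau$ is a layered flow, and $u_\tau$ and $Du_\tau$ are bounded uniformly in $\tau$. At times $t$ with $e^{i\tau t}=1$, the oscillation of $D_zu^1_\tau$ over $0<z<\sqrt{\mu_+/\tau}$ is a positive number independent of $\tau$. Letting $\tau\to\infty$ proves (i).

(ii) We use shear flows driven by a pressure gradient, as in \cite{SS}. Put $u_\tau=\operatorname{Re}[e^{i\tau t}\psi(z)]e_1$ and $p=-\operatorname{Re}[i\tau e^{i\tau t}]x_1$, where
\[
\psi=\frac1{\rho_\pm}\pm\frac{c_0}{\sqrt{\rho_\pm\mu_\pm}}\,e^{-\sqrt{i\tau\rho_\pm/\mu_\pm}\,|z|}\quad(\pm z>0),\qquad c_0=\frac{\rho_-^{-1}-\rho_+^{-1}}{(\rho_+\mu_+)^{-1/2}+(\rho_-\mu_-)^{-1/2}}\ne0 .
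\]
Then $\psi$ and $\mu\psi'$ are continuous at $0$, and $i\tau\rho\psi-(\mu\psi')'=i\tau$. Hence $u_\tau$ solves \eqref{eq:two}. With constants depending on $d$, $\rho_\pm$, and $\mu_\pm$,
\[
\|u_\tau\|_{L_\infty(Q_1)}+\|u_\tau\|_{V(Q_1)}\le N\tau^{1/4},\qquad\|Du_\tau\|_{L_\infty(Q_{1/2})}\ge c\tau^{1/2}.
\]
The closed graph theorem, applied on the space of weak solutions in $V(Q_1)\cap L_\infty(Q_1)$, gives (ii).
\end{proof}

\appendix

\section{Proofs of the basic estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:whole}]
Existence, uniqueness, and \eqref{eq:energy} follow from the Galerkin method and the energy identity in the space of divergence-free fields in $H^1(\R^d)$.

For \eqref{eq:meyers} we use the argument of Meyers \cite{M}. Let $\lambda=\nu^{-3}$. By \eqref{eq:ell},
\[
|\lambda^{-1}A\xi-\xi|\le(1-\nu^4)^{1/2}|\xi|.
\]
Let $\mathcal SG=Dv$, where $v$ solves $\partial_tv-\lambda\Delta v+\nabla p=\lambda\Div G$ and $\Div v=0$ with zero initial value. The norm of $\mathcal S$ on $L_2(S)$ is at most $1$. It is bounded on $L_4(S)$ by the $L_4$ estimates for the heat equation and the Leray projection. By the Riesz--Thorin theorem, there is $q_0\in(2,2+4/d]$ such that $(1-\nu^4)^{1/2}\|\mathcal S\|_{L_{q_0}\to L_{q_0}}<1$.

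Let $w_0$ solve the same constant coefficient problem with right-hand side $f$. Then $\|Dw_0\|_{L_{q_0}}\le N\|Dw_0\|_{V(S)}\le N\|f\|_{L_2}$, and
\[
Dw=Dw_0+\mathcal S\big((\lambda^{-1}A-I)Dw+\lambda^{-1}G\big).
\]
The Neumann series for this equation converges in both $L_2$ and $L_{q_0}$, which gives \eqref{eq:meyers}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:1d}]
(i) After mollifying in $t$, we may assume that $\partial_t\Omega$ is also a solution. Let $\eta$ be a cutoff between $Q^1_r$ and $Q^1_R$, where $1/2\le r<R<1$. Test the equation with $\eta^2\partial_t\Omega$ and use Caccioppoli's inequality for $\partial_t\Omega$. This gives
\[
\|\partial_t\Omega\|_{L_2(Q^1_r)}^2\le N(R-r)^{-1}\|D_z\Omega\|_{L_2(Q^1_1)}\|\partial_t\Omega\|_{L_2(Q^1_R)}.
\]
Young's inequality, iteration over radii, and the local energy estimate for $\partial_t\Omega$ then give
\[
\|\partial_t\Omega\|_{V(Q^1_{1/2})}\le N\|D_z\Omega\|_{L_2(Q^1_1)}.
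\]
For $\sigma=BD_z\Omega$, this bounds $\sigma$ and $\partial_t\sigma$ in $L_2$, and $D_z\sigma=\partial_t\Omega$ in $L_\infty L_2$. Hence $\sigma$ is bounded in $L_\infty H^1\subset L_\infty$.

(ii) Let $\mathcal M$ be the sum of the norms on the right-hand side. Let $Q^1_r(X)=X+Q^1_r$, where $X\in\overline{Q^1_{1/2}}$ and $r\le1/2$. By H\"older's inequality,
\[
\int_{Q^1_r(X)}(|g|^2+r^2|f|^2)\le N\mathcal M^2r^2.
\]
Subtract from $\Omega$ the solution in $Q^1_r(X)$ with the same $g$ and $f$ and zero parabolic boundary values, and apply (i) to the remainder. For $r'\le r$ we obtain
\[
\int_{Q^1_{r'}(X)}|D_z\Omega|^2\le N\Big(\frac{r'}r\Big)^3\int_{Q_r^1(X)}|D_z\Omega|^2+N\mathcal M^2r^2 .
\]
Campanato's iteration gives $\int_{Q^1_r(X)}|D_z\Omega|^2\le N\mathcal M^2r^2$. By the parabolic Poincar\'e inequality, the $L_2$ mean oscillation of $\Omega$ on $Q^1_r(X)$ is at most $N\mathcal Mr^{1/2}$. Campanato's characterization of H\"older spaces finishes the proof.
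\end{proof}

\end{document}
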